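\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{Critical behaviour of the Ising model\\ on preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the critical behaviour of the magnetisation in the quenched Ising model on the preferential attachment graph with outdegree $m\ge2$, for every power-law exponent $\tau>2$. If $\tau\in(2,3)$, the spontaneous magnetisation at small inverse temperature $\beta$ is asymptotic to an explicit multiple of $\beta^{(\tau-1)/(3-\tau)}$. On $n$ vertices, order sets in through a moving window at $\beta\sim\varphi n^{(\tau-3)/(2\tau-2)}$, where the total spin divided by $\sqrt n$ has a non-Gaussian limit given by a Curie--Weiss model on the hubs. If $\tau=3$, which is the Barab\'asi--Albert graph, the Curie temperature is asymptotic to $\log n/\log\frac{m+1}{m-1}$. This proves the logarithmic growth seen in simulations and corrects the mean-field constant $m/2$. If $\tau>3$, the transition is of infinite order: the spontaneous magnetisation has order $\exp(-a_c/\sqrt{\beta-\beta_c})$ with an explicit $a_c$. The proofs isolate a core of old vertices and count the paths leading to it.
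\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

The Ising model on a sparse random graph is well understood if the graph looks locally like a unimodular Galton--Watson tree. Building on work of Dembo and Montanari~\cite{DM}, Dommers, Giardin\`a and van der Hofstad~\cite{DGH} confirmed the prediction of \cite{DGM,LVVZ} that the spontaneous magnetisation vanishes like a power of $\beta-\beta_c$. For degrees with power-law exponent $\tau$, this power is $\frac12$ if $\tau>5$ and $\frac1{\tau-3}$ if $\tau\in(3,5)$. For $\tau\in(2,3)$ one has $\beta_c=0$, and the predicted decay is $\beta^{1/(3-\tau)}$. For random regular and Erd\H os--R\'enyi graphs, Prodromidis and Sly~\cite{PS} have recently found the limit law of the critical magnetisation.
\smallskip

Much less is known for graphs grown by preferential attachment, whose local limit is a multitype branching process. Van der Hofstad and Ray~\cite{HR} show that the thermodynamic limit exists and compute $\beta_c$, which is positive precisely if $\tau>3$. To our knowledge, the behaviour of the magnetisation near $\beta_c$ has not been determined for any value of the parameters. Two questions in this direction go back to the early physics literature.
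\begin{itemize}
\item \emph{At which temperature does a finite graph order?} Simulations by Aleksiejuk, Ho{\l}yst and Stauffer~\cite{AHS} indicate that the effective Curie temperature of the Barab\'asi--Albert graph grows logarithmically in the number $n$ of vertices. A mean-field calculation by Bianconi~\cite{Bi} gives the value $\frac m2\log n$, where $m$ is the outdegree.
\item \emph{Is the transition on a growing graph of infinite order?} Bauer, Coulomb and Dorogovtsev~\cite{BCD} find a magnetisation of the form $\exp(-\mathrm{const}/\sqrt{\beta-\beta_c})$ on a growing network with annealed edges, which reduces to a deterministic spin system studied in~\cite{CCG}. They point out that the quenched problem is harder.
\end{itemize}

More is known for percolation. The very slow emergence of the giant component in growing graphs is studied in \cite{BJR,Ri,EMO}, and the associated critical window in~\cite{JMM}. For $\tau\in(2,3)$, M\"orters and Sch\"atze~\cite{MS} identify a moving critical window in a model of preferential attachment type with independent edges. Their idea, which extends the approach of \cite{BDH}, is that connectivity is decided in a small \emph{core} of old vertices. These are joined through common young neighbours, the \emph{one-connectors}, and the resulting graph has rank one. All other routes to the core are controlled by path counting. This idea is the starting point of the present paper.

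\subsection{Description of our results}

We answer both questions for the degree-driven preferential attachment graph with fixed outdegree, and we also treat $\tau\in(2,3)$. The precise statements are Theorems~\ref{main}--\ref{BA} in Section~\ref{results}.
\smallskip

For $\tau\in(2,3)$ we find the asymptotics of the magnetisation as $\beta\downarrow0$, including the constant and the dependence on a small external field. The exponent $\frac{\tau-1}{3-\tau}$ is larger than the one predicted for uncorrelated graphs with the same degree exponent. On the graph with $n$ vertices there is a critical window at
$$\beta\sim\varphi\, n^{\frac{\tau-3}{2\tau-2}}\quad\text{ with }0<\varphi<\infty.$$
Below the window the total spin is asymptotically Gaussian, and above it the modulus of the total spin concentrates. Inside the window the total spin has order $\sqrt n$, and its limit law is non-Gaussian and depends on the realisation of the graph.
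\smallskip

For $\tau=3$ there is a sharp threshold at
$$\beta\sim\frac{b_c}{\log n},\qquad b_c:=\log\frac{m+1}{m-1}.$$
Below the threshold the total spin has the same limit law as for independent spins. Above it the total spin has order $ne^{-b_c/(2\beta)}$.
\smallskip

For $\tau>3$ we prove that the transition is of infinite order. We determine the magnetisation near the critical point up to constant factors, uniformly in the external field. In particular, the response to a field at $\beta_c$ is linear.

\subsection{Overview of the proofs}

In every regime the core consists of the oldest vertices, and its size is chosen so that the remaining graph is just unable to sustain order. The random-cluster representation places the Ising model between two percolation models with different parameters, so a comparison with percolation alone cannot give our results.

\subsubsection{Exponent below three.}

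Above the window the core has size of order $k=n\beta^{2(\tau-1)/(3-\tau)}$, and otherwise we take $k=1$. We delete all edges except those between the core and its complement. The resulting change in the logarithm of the partition function is bounded by a weighted count of cycles. As in \cite{MS} we use two nested cores, and in Lemma~\ref{compare} a Hilbert--Schmidt estimate shows that the change is small compared with $k$.

In the reduced graph the spins outside the core can be summed out. The one-connectors then induce an interaction of rank one between the core spins, see Lemma~\ref{CW}. This is an inhomogeneous Curie--Weiss model in the sense of \cite{DGGHP}, which we solve in Lemmas~\ref{free}--\ref{window}.

\subsubsection{Exponent three and above.}

Now long paths matter, and the size of the core has to be found up to a constant factor. Following the strategy of \cite{BJR,Ri}, we cut the graph at the age where the mean offspring operator becomes critical. As in \cite{HHR} this operator has two types, which record whether a vertex was entered from an older or a younger neighbour. Lemma~\ref{profile} constructs the test functions we need from a Riccati equation.

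For the upper bounds we align all core spins and count paths to the core, see Lemma~\ref{upper}. For the lower bounds we explore a percolation cluster and use an exponential supermartingale, see Lemmas~\ref{sums} and~\ref{lower}.

\section{Statement of the results}

\subsection{The Ising model on preferential attachment graphs.}

Fix an integer $m\ge2$ and a real number $\delta>-m$. The multigraph $\G_2$ consists of the vertices $1$ and $2$ joined by $m$ edges. To obtain $\G_j$ from $\G_{j-1}$ we add the vertex $j$ and attach its $m$ edges one after the other. Each edge chooses a \emph{target} $i<j$ with probability proportional to $\deg(i)+\delta$, and degrees are updated after every edge. This is the sequential model of \cite{BBCS}, called model~(d) in \cite{rg2,HR}. The case $\delta=0$ is the Barab\'asi--Albert graph. The degree exponent is $\tau=3+\delta/m$, and we put
$$\gamma:=\frac1{\tau-1}=\frac m{2m+\delta},\qquad \chi:=1-\gamma,\qquad A:=1+\frac1{m+\delta},\qquad B:=1-\frac1m .$$
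The limits $D_i:=\lim_{n\to\infty}n^{-\gamma}\deg_{\G_n}(i)$ exist almost surely, and $\sum_iD_i^2<\infty$ if $\delta<0$, see Lemma~\ref{urn}.
\smallskip

Given $\G_n$, the Ising measure with inverse temperature $\beta>0$ and field $h\ge0$ gives $\sigma\in\{-1,1\}^n$ a probability proportional to
$$\exp\Big(\beta\sum_{\{i,j\}\in\G_n}\sigma_i\sigma_j+hM_n\Big),\qquad M_n:=\sum_{i=1}^n\sigma_i,$$
where edges are counted with multiplicity. Its expectation is denoted by $\langle\,\cdot\,\rangle_{\beta,h}$, or by $\langle\,\cdot\,\rangle$ if $h=0$. It is shown in \cite{HR} that, for $h>0$, the ratio $\langle M_n\rangle_{\beta,h}/n$ converges in probability to a constant $\M(\beta,h)$. The \emph{spontaneous magnetisation} is $\M(\beta,0):=\lim_{h\downarrow0}\M(\beta,h)$. Again by \cite{HR}, the critical value $\beta_c:=\inf\{\beta:\M(\beta,0)>0\}$ is given by
\begin{equation}\label{betac}
\tanh\beta_c=\frac{\delta\vee0}{2m(m+\delta)(1+\sqrt{AB})}.
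\end{equation}

\subsection{The main results: Behaviour around the critical temperature.}\label{results}

For $\delta<0$ let
$$\alpha:=\frac1{2\gamma-1}=\frac{\tau-1}{3-\tau},\qquad \kappa:=\frac{B\gamma^2}{2\gamma-1},\qquad c_0:=\frac{\Gamma(m+\delta+\tau-1)}{\Gamma(m+\delta)}\int_0^\infty\log\cosh(x^{-\gamma})\,dx,$$
and for $y\ge0$ let $\theta(y)$ be the unique positive solution of
\begin{equation}\label{theta}
\theta=(\tau-1)\,c_0\,(y+\kappa\theta)^{\tau-2}.
\end{equation}
The function $\theta$ is continuous on $[0,\infty)$, and $\theta(0)=((\tau-1)c_0\kappa^{\tau-2})^{1/(3-\tau)}$. For $\delta>0$ let
$$a_c:=\frac{\pi(2m+\delta)}{2\delta}\sqrt{\Big(1+\frac1{\sqrt{AB}}\Big)\sinh(2\beta_c)}.$$
We write $\asymp$ if the ratio of the two sides lies between positive constants depending only on $m$ and $\delta$.

\begin{theorem}\label{main}
Let $m\ge2$ and $\delta>-m$.
\begin{enumerate}
\item[(I)] \emph{Exponent below three}: If $\delta<0$, then for every $y\ge0$,
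$$\lim_{\beta\downarrow0}\frac{\M(\beta,y\beta^\alpha)}{\beta^\alpha}=y+\theta(y).$$
\item[(II)] \emph{Exponent three}: If $\delta=0$, then for all sufficiently small $\beta>0$ and all $h\in[0,1]$,
$$\M(\beta,h)\asymp h+\Big(\frac{m-1}{m+1}\Big)^{\frac1{2\beta}}.$$
\item[(III)] \emph{Exponent above three}: If $\delta>0$, then for all $\beta>\beta_c$ sufficiently close to $\beta_c$ and all $h\in[0,1]$,
$$\M(\beta,h)\asymp h+\exp\Big(-\frac{a_c}{\sqrt{\beta-\beta_c}}\Big).$$
\end{enumerate}
\end{theorem}

When $\beta_c=0$ we let $\beta=\beta_n$ depend on the size of the graph and set $h=0$. The law of $M_n$ under the Ising measure is a random probability measure, which we call the \emph{quenched law}.

\begin{theorem}\label{moving}
Let $\delta<0$ and $\beta_n\to0$.
\begin{enumerate}
\item[(I)] \emph{Ordered regime}: If $\beta_nn^{\gamma-1/2}\to\infty$, then
$$\Big\langle\Big|\frac{|M_n|}{n\beta_n^\alpha}-\theta(0)\Big|\Big\rangle\overset{\PP}{\longrightarrow}0.$$
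\item[(II)] \emph{Critical window}: If $\beta_nn^{\gamma-1/2}\to\varphi\in(0,\infty)$, then the quenched law of $M_n/\sqrt n$ converges weakly, in probability, to the law of
$$\mathcal N+\varphi S_\varphi$$
given $(D_i)_{i\ge1}$. Here $\mathcal N$ is standard normal and independent of $S_\varphi$. The law of $S_\varphi$ is that of $S=\sum_{i\ge1}D_i\sigma_i$, with independent uniform signs $\sigma_i$, reweighted by a density proportional to $\exp(\frac12\kappa\varphi^2S^2)$.
\item[(III)] \emph{Disordered regime}: If $\beta_nn^{\gamma-1/2}\to0$, then the quenched law of $M_n/\sqrt n$ converges weakly, in probability, to the standard normal law.
\end{enumerate}
\end{theorem}

A sequence of positive random variables is \emph{tight in $(0,\infty)$} if the sequence of their logarithms is tight.

\begin{theorem}\label{BA}
Let $\delta=0$ and $b_c=\log\frac{m+1}{m-1}$. Suppose that $\beta_n\to0$ and $\beta_n\log n\to b\in[0,\infty]$.
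\begin{enumerate}
\item[(I)] \emph{Ordered regime}: If $b>b_c$, then
$$\frac{\langle|M_n|\rangle}{n\,e^{-b_c/(2\beta_n)}}\quad\text{ is tight in }(0,\infty).$$
In particular, $\log\langle|M_n|\rangle/\log n\to1-\frac{b_c}{2b}>\frac12$ in probability.
\item[(II)] \emph{Disordered regime}: If $b<b_c$, then $\langle M_n^2\rangle/n\to1$ in probability, and the quenched law of $M_n/\sqrt n$ converges weakly, in probability, to the standard normal law.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks:}
\begin{itemize}
\item[(i)] By Theorem~\ref{BA} the Curie temperature of the Barab\'asi--Albert graph is asymptotic to $b_c^{-1}\log n$. As $b_c=2\operatorname{artanh}(1/m)>2/m$, the constant $m/2$ of \cite{Bi} is too large for every $m$. For $m=5$, the value used in \cite{Bi} for comparison with simulations, the two constants are $2.466\ldots$ and $2.5$. The rate $b_c$ also appears in Riordan's analysis~\cite{Ri} of percolation on a variant of this graph.
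\item[(ii)] Letting $\beta\downarrow\beta_c$ in Theorem~\ref{main}(III) gives $\tanh h\le\M(\beta_c,h)\le Ch$. On the graphs of \cite{DGH} the ratio $\M(\beta_c,h)/h$ diverges as $h\downarrow0$.
\item[(iii)] The limit in Theorem~\ref{moving}(II) is not Gaussian. Indeed, $S_\varphi$ is nondegenerate and $S_\varphi^2$ has all exponential moments, see Section~\ref{inwindow}. Hence $S_\varphi$ is not Gaussian, and Cram\'er's decomposition theorem applies.
\item[(iv)] For $\delta\ge0$ we obtain the order of the magnetisation but not a limiting prefactor. The boundary case $b=b_c$ in Theorem~\ref{BA} is not treated.
\end{itemize}

\section{Proofs}

Throughout, $t:=\tanh\beta$. For integers $K\le n$ we write $[K]=\{1,\dots,K\}$ and $(K,n]=\{K+1,\dots,n\}$. Positive constants $c,C$ may change from line to line and depend only on $m,\delta$ unless we say otherwise. Paths and cycles are self-avoiding and are regarded as sequences of edges, so that parallel edges give different paths.

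\subsection{Correlations and paths}

We use three classical facts about the Ising model with couplings $J_e\ge0$ on a finite multigraph. A field $h$ is represented by joining every vertex, with coupling $h$, to a \emph{ghost} vertex of spin $+1$. The \emph{weight} of a path or cycle is the product of $\tanh J_e$ over its edges.
\begin{itemize}
\item \emph{Griffiths' inequalities}~\cite{KS}: $\langle\sigma_i\sigma_j\rangle$ is nonnegative and nondecreasing in every coupling. In particular, it does not decrease when vertices are identified.
\item \emph{Fisher's inequality}~\cite{Fi}: $\langle\sigma_i\sigma_j\rangle$ is at most the total weight of the paths from $i$ to $j$.
\item \emph{The random-cluster representation}~\cite[Chapters 1 and 3]{Gr}: the Ising measure is obtained by giving independent uniform signs to the components of a random subgraph, with sign $+1$ for the component of the ghost. This subgraph stochastically dominates bond percolation with retention probabilities $\tanh J_e$.
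\end{itemize}

We also use the P\'olya urn description of the graph, due to Berger, Borgs, Chayes and Saberi~\cite{BBCS}, see \cite[Chapter 5]{rg2} for all $\delta>-m$. Let $\psi_1=1$ and let
$$\psi_i\sim\mathrm{Beta}\big(m+\delta,\ (2i-3)m+(i-1)\delta\big),\qquad i\ge2,$$
be independent. The graphs $\G_n$ can be constructed so that, given $\psi=(\psi_i)$, the targets of all edges are independent, and each of the $m$ edges of $j$ has target $i<j$ with probability
$$p(i,j)=\psi_i\prod_{i<l<j}(1-\psi_l).$$
Put $w_i:=i\psi_i/\chi$. By the moment formula for beta distributions, $(m+\delta)w_i$ converges in law to a $\mathrm{Gamma}(m+\delta,1)$ variable $W$, and
\begin{equation}\label{moments}
\E w_i=1+O(1/i),\qquad \E w_i^2=A+O(1/i),\qquad \sup_i\E w_i^a<\infty\ \text{ for all }a>-(m+\delta).
\end{equation}

\begin{lemma}\label{urn}
There are random variables $0=r_0<r_1<r_2<\cdots$, determined by $\psi$, such that
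$$p(i,j)=\frac{\xi_i}{r_{j-1}},\qquad\text{where }\ \xi_i:=r_i-r_{i-1}=\psi_ir_i,$$
and almost surely $r_j=j^\chi(1+O(j^{-2/5}))$. Moreover, almost surely $D_i=\frac m\gamma\xi_i$, and $\sum_iD_i^2<\infty$ if $\delta<0$.
\end{lemma}

\begin{proof}
The independent variables $-\log(1-\psi_i)$, $i\ge2$, have mean $\chi/i+O(i^{-2})$ and variance $O(i^{-2})$. After centring and multiplication by $i^{2/5}$ they therefore form an almost surely convergent series. Summation by parts shows that $\prod_{i=2}^j(1-\psi_i)^{-1}$ equals a positive random constant times $j^\chi(1+O(j^{-2/5}))$. Define $r_j$ as the product divided by this constant. The formula for $p(i,j)$ follows.

Given $\psi$, the number of edges in $\G_n$ with target $i$ is a sum of independent indicators with total mean asymptotic to $\frac m\gamma\xi_in^\gamma$, so the strong law identifies $D_i$. Finally, $\sum_ii^{2\chi}\E\psi_i^2<\infty$ if $\gamma>\frac12$.
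\end{proof}

Let $\mathcal E_K$ be the event that $|r_jj^{-\chi}-1|\le j^{-1/3}$ for all $j\ge K$. Then $\PP(\mathcal E_K)\to1$ as $K\to\infty$. Define
$$q(i,j):=(i\wedge j)^{-\gamma}(i\vee j)^{\gamma-1}.$$
On $\mathcal E_K$ we have, for $8\le K<i<j$,
\begin{equation}\label{pij}
p(i,j)=\big(1+O(K^{-1/3})\big)\,\chi\,w_i\,q(i,j).
\end{equation}

\begin{lemma}\label{paths}
Let $K\ge8$ and let $x_0,\dots,x_l\in(K,n]$ be distinct. The number of paths with vertex sequence $x_0,\dots,x_l$, multiplied by $\one_{\mathcal E_K}$, has expectation at most
$$\prod_{a=1}^l\big(1+CK^{-1/3}\big)\,m\chi\,q(x_{a-1},x_a)\ \prod_{a=1}^{l-1}c_a .$$
Here $c_a=A$ if $x_a<x_{a-1}\wedge x_{a+1}$, $c_a=B$ if $x_a>x_{a-1}\vee x_{a+1}$, and $c_a=1$ otherwise. If the path is extended at one or both ends by an edge to $[K]$, each such end $x$ multiplies the bound by $C(K/x)^\chi$. If the path is closed to a cycle by one more edge, the bound is multiplied by $Cq(x_0,x_l)$.
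\end{lemma}

\begin{proof}
Each step uses one of the $m$ edges of its younger endpoint. A vertex which is the younger endpoint of two steps offers $m(m-1)=Bm^2$ choices. Given $\psi$, the chosen edges are independent, and we apply \eqref{pij}. We then drop the indicator and use the independence of the $w_i$ and \eqref{moments}. A vertex which is the older endpoint of two steps contributes a second moment, which gives the factor $A$. Cycles are treated in the same way. For the extension, note that an edge of $x$ has its target in $[K]$ with probability $r_K/r_{x-1}\le C(K/x)^\chi$ on $\mathcal E_K$.
\end{proof}

\subsection{The core for exponents below three}

In this and the next two subsections $\delta<0$, so that $\gamma>\frac12$, and $\beta=\beta_n\to0$. If $\beta n^{\gamma-1/2}\to\infty$ we put $k:=n\beta^{2\alpha}$ and $\varphi:=1$, and note that $k\to\infty$. If $\beta n^{\gamma-1/2}\to\varphi\in[0,\infty)$ we put $k:=1$. In both cases
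\begin{equation}\label{scale}
\beta\,(n/k)^{\gamma-1/2}\to\varphi\quad\text{ and }\quad k/n\to0.
\end{equation}
Constants may now depend on $\varphi$. For fixed $y\ge0$ we let $h:=y\sqrt{k/n}$ and $\hat h:=\tanh h$.

Write $\mathsf E$ for the average over independent uniform signs $\sigma_i$. For a spanning subgraph $H$ of $\G_n$ let
$$Z_H(y):=\mathsf E\Big[\prod_{\{i,j\}\in H}(1+t\sigma_i\sigma_j)\prod_{i=1}^n(1+\hat h\sigma_i)\Big].$$
Since $n\log\cosh h=k(y^2/2+o(1))$, we have
\begin{equation}\label{laplace}
\log\big\langle e^{hM_n}\big\rangle=k\big(\tfrac{y^2}2+o(1)\big)+\log Z_{\G_n}(y)-\log Z_{\G_n}(0).
\end{equation}

\begin{definition}
For $\mu>0$ let $K:=\lceil\mu k\rceil$. The \emph{core} is the set $[K]$. The graph $\HH=\HH_{n,\mu}$ has vertex set $[n]$ and consists of the edges of $\G_n$ with exactly one endpoint in the core.
\end{definition}

We first show that the edges outside $\HH$ can be neglected if $\mu$ is large.

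\begin{lemma}\label{compare}
For all $y\ge0$ and $\varepsilon>0$,
$$\lim_{\mu\to\infty}\limsup_{n\to\infty}\PP\big(|\log Z_{\G_n}(y)-\log Z_{\HH}(y)|>\varepsilon k\big)=0.$$
\end{lemma}

\begin{proof}
We add the missing edges to $\HH$ one at a time. Adding $e=\{i,j\}$ multiplies $Z$ by $1+t\langle\sigma_i\sigma_j\rangle_{\beta,h}\ge1$, where the correlation is computed in a subgraph of $\G_n-e$.

Fix $8\le\nu<\mu$ and let $J:=\lceil\nu k\rceil$. Identify the inner core $[J]$ and the ghost to a single vertex $o$. By the inequalities of Griffiths and Fisher, $t\langle\sigma_i\sigma_j\rangle_{\beta,h}$ is at most the total weight of the cycles through $e$ in the contracted version of $\G_n$. Hence
$$0\le\log Z_{\G_n}(y)-\log Z_\HH(y)\le\Delta,$$
where $\Delta$ is the total weight of the cycles in the contracted graph with one marked edge from $\G_n\setminus\HH$. The edges inside $[J]$ become loops and contribute at most $tmJ=o(k)$.

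To count the other cycles, define for $i,j\in(J,n]$,
\begin{align*}
Q_{ij}&:=Ct\,q(i,j)\one_{\{i\ne j\}}, & Q'_{ij}&:=Q_{ij}\big(\one_{\{i,j\le K\}}+\one_{\{i,j>K\}}\big),\\
v_j&:=Ct(J/j)^\chi+h, & v'_j&:=Ct(J/j)^\chi\one_{\{j\le K\}}.
\end{align*}
A cycle either avoids $o$, or visits $o$ with the marked edge not incident to $o$, or has its marked edge incident to $o$. Accordingly, Lemma~\ref{paths} gives
$$\E[\Delta\one_{\mathcal E_J}]\le o(k)+\sum_{l\ge1}\operatorname{tr}(Q'Q^l)+\sum_{l,l'\ge0}v^{\mathsf T}Q^lQ'Q^{l'}v+\sum_{l\ge0}v^{\mathsf T}Q^lv'.$$
Let $\|\cdot\|$ denote the Hilbert--Schmidt norm of a matrix and the Euclidean norm of a vector. By \eqref{scale}, for large $n$,
\begin{align*}
\|Q\|^2&\le C\beta^2(n/J)^{2\gamma-1}\le C\nu^{1-2\gamma},\\
\|Q'\|^2&\le C\beta^2(n/K)^{2\gamma-1}+C\beta^2(K/J)^{2\gamma-1}\le C\mu^{1-2\gamma}+o(1),\\
\|v\|^2&\le C\beta^2J^{2\chi}n^{2\gamma-1}+2y^2k\le C(\nu^{2\chi}+y^2)k,\\
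\|v'\|^2&\le C\beta^2J^{2\chi}K^{2\gamma-1}=o(k).
\end{align*}
If $\nu$ is large, then $\|Q\|\le\frac12$ and the three series are dominated by geometric ones. We obtain
$$\limsup_{n\to\infty}k^{-1}\E[\Delta\one_{\mathcal E_J}]\le C(\nu^{2\chi}+y^2)\,\mu^{1/2-\gamma}.$$
By Markov's inequality, the double upper limit of the probabilities in the statement is at most $\PP(\mathcal E_{\lceil\nu\rceil}^c)$. Now let $\nu\to\infty$.
\end{proof}

Next we sum out the spins outside the core. For $\sigma\in\{-1,1\}^K$, $x\in(K,n]$ and $l\in[m]$, let $\sigma_{x,l}$ be the spin of the target of the $l$th edge of $x$ if this target lies in the core, and zero otherwise. Then $Z_\HH(y)=\mathsf E[\Xi_y(\sigma)]$, where
$$\Xi_y(\sigma):=\prod_{i\le K}(1+\hat h\sigma_i)\prod_{x\in(K,n]}\Big(\frac12\sum_\pm(1\pm\hat h)\prod_{l=1}^m(1\pm t\sigma_{x,l})\Big).$$
In the Ising model on $\HH$ without field, the law of the core spins is proportional to $\Xi_0$. To leading order, $\Xi_y$ depends on $\sigma$ only through
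$$s=s(\sigma):=k^{-\chi}\sum_{i\le K}D_i\sigma_i.$$
For fixed $\mu$, the bound $|s|\le\frac m\gamma r_Kk^{-\chi}$ shows that almost surely $s$ is bounded uniformly in $n$ and $\sigma$.

\begin{lemma}\label{CW}
For fixed $\mu$ and $y$, in probability,
\begin{align}
\max_\sigma\Big|\frac1k\log\Xi_y(\sigma)-y\varphi s-\frac{\kappa\varphi^2}2s^2\Big|&\longrightarrow0,\label{cw1}\\
\max_\sigma\Big|\frac1{\sqrt{nk}}\sum_{x\in(K,n]}\tanh\Big(\beta\sum_{l=1}^m\sigma_{x,l}\Big)-\varphi s\Big|&\longrightarrow0.\label{cw2}
\end{align}
\end{lemma}

\begin{proof}
We condition on $\psi$ and allow constants to depend on $\psi,\mu,y$. Let
$$\Gamma_x(\sigma):=\hat ht\sum_l\sigma_{x,l}+t^2\sum_{l<l'}\sigma_{x,l}\sigma_{x,l'},$$
and let $\bar\Gamma_x$ be the same expression with $|\sigma_{x,l}|$ in place of $\sigma_{x,l}$. Then $\bar\Gamma_x\le Ct$, and $\bar\Gamma_x$ does not depend on $\sigma$. Expanding the product over $l$ shows that the factor of $\Xi_y$ belonging to $x$ equals $1+\Gamma_x+O(t\bar\Gamma_x)$. Therefore
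\begin{equation}\label{expand}
\log\Xi_y(\sigma)=\sum_x\Gamma_x(\sigma)+O\Big(t\sum_x\bar\Gamma_x\Big)+O(hK),
\end{equation}
and $hK=o(k)$.

For fixed $\sigma$ the variables $\sigma_{x,l}$ are independent, with
$$\E[\sigma_{x,l}\mid\psi]=\frac\gamma m\,\frac{k^\chi s}{r_{x-1}},\qquad\E\big[|\sigma_{x,l}|\,\big|\,\psi\big]=\frac{r_K}{r_{x-1}}.$$
By Lemma~\ref{urn} and $K=o(n)$ we have $\sum_xr_{x-1}^{-1}\sim n^\gamma/\gamma$ and $\sum_xr_{x-1}^{-2}\sim n^{2\gamma-1}/(2\gamma-1)$. By \eqref{scale},
$$\hat ht\,k^\chi n^\gamma=(y\varphi+o(1))k,\qquad t^2k^{2\chi}n^{2\gamma-1}=(\varphi^2+o(1))k.$$
It follows that, uniformly in $\sigma$,
$$\sum_x\E[\Gamma_x(\sigma)\mid\psi]=k\Big(y\varphi s+\frac{\kappa\varphi^2}2s^2+o(1)\Big),\qquad\sum_x\E[\bar\Gamma_x\mid\psi]\le Ck.$$
In particular, the second term in \eqref{expand} is $o(k)$ in probability.

The $\Gamma_x(\sigma)$ are independent, bounded by $Ct$, and have total variance at most $Ctk$. By Bernstein's inequality, their sum deviates from its mean by more than $\varepsilon k$ with probability at most $2e^{-c(\varepsilon)k/t}$. As $t\to0$ and $2^K\le e^{Ck}$, a union bound over $\sigma$ proves \eqref{cw1}.

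For \eqref{cw2}, note that $\sqrt{k/n}\,\tanh(\beta\sum_l\sigma_{x,l})$ equals the linear part of $\Gamma_x$ for $y=1$, up to a factor which tends to one uniformly. The argument above applies to this part alone.
\end{proof}

\subsection{Above the critical window}

Here $k=n\beta^{2\alpha}\to\infty$ and $\varphi=1$. Put $\bar M_n:=M_n/\sqrt{nk}=M_n/(n\beta^\alpha)$. Then $h=y\beta^\alpha$ and $hM_n=yk\bar M_n$.

\begin{lemma}\label{free}
For every $y\ge0$, in probability,
$$\Lambda_n(y):=\frac1k\log\big\langle e^{yk\bar M_n}\big\rangle\longrightarrow\Lambda(y):=\int_0^y\big(x+\theta(x)\big)\,dx.$$
\end{lemma}

\begin{proof}
We first show that, for every $z\in\mathbb R$, in probability,
\begin{equation}\label{gmu}
\frac1k\log\mathsf E\big[e^{kzs}\big]=\frac1k\sum_{i\le K}\log\cosh(zk^\gamma D_i)\longrightarrow g_\mu(z):=\int_0^\mu\E\log\cosh(zWx^{-\gamma})\,dx.
\end{equation}
The function $\log\cosh$ is $1$-Lipschitz and vanishes at zero. Hence the indices $i\le\varepsilon k$ contribute at most $|z|\frac m\gamma r_{\lfloor\varepsilon k\rfloor}k^{-\chi}$, which tends to $|z|\frac m\gamma\varepsilon^\chi$. For the other indices, Lemma~\ref{urn} allows us to replace $D_i$ by $(m+\delta)w_ii^{-\gamma}$. The terms are then independent with bounded variances. Chebyshev's inequality and \eqref{moments} give convergence to the integral over $(\varepsilon,\mu)$, and \eqref{gmu} follows as $\varepsilon\downarrow0$.

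Now use the identity
\begin{equation}\label{square}
\frac\kappa2s^2=zs-\frac{z^2}{2\kappa}+\frac{(z-\kappa s)^2}{2\kappa}.
\end{equation}
Dropping the last term gives a lower bound for each fixed $z$. For an upper bound, recall that $s$ is bounded. We can therefore choose $z$ within distance $\varepsilon$ of $\kappa s$ from a finite grid, and sum over the grid. Together with \eqref{cw1} and \eqref{gmu} this yields, in probability,
\begin{equation}\label{Phimu}
\frac1k\log Z_\HH(y)\longrightarrow\Phi_\mu(y):=\sup_{z\in\mathbb R}\Big\{g_\mu(y+z)-\frac{z^2}{2\kappa}\Big\}.
\end{equation}
As $\mu\uparrow\infty$, a change of variables shows that $g_\mu(z)\uparrow g(z):=c_0|z|^{\tau-1}$. Hence $\Phi_\mu(y)$ increases to $\Phi(y):=\sup_z\{g(y+z)-z^2/(2\kappa)\}$, which is finite as $\tau<3$. By Lemma~\ref{compare} and \eqref{laplace},
$$\Lambda_n(y)\longrightarrow\frac{y^2}2+\Phi(y)-\Phi(0)\quad\text{ in probability.}$$

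It remains to compute $\Phi$. It suffices to maximise over $z\ge0$. There the derivative $g'(y+z)-z/\kappa$ is strictly concave, positive for small $z>0$, and negative for large $z$. Its only positive zero is $\kappa\theta(y)$, by \eqref{theta}, and this is the only maximiser in $[0,\infty)$. Consequently $\Phi'(y)=g'(y+\kappa\theta(y))=\theta(y)$ for $y>0$, and $\Phi$ is continuous at zero.
\end{proof}

The next lemma is part (I) of Theorem~\ref{moving}.

\begin{lemma}\label{conc}
We have $\big\langle\big||\bar M_n|-\theta(0)\big|\big\rangle\to0$ in probability.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $y>0$ with $\Lambda(y)<y(\theta(0)+\varepsilon)$. By symmetry and Markov's inequality, $\langle\one_{\{|\bar M_n|>x\}}\rangle\le2e^{k(\Lambda_n(y)-yx)}$ for all $x>0$. Integrating over $x\ge\theta(0)+\varepsilon$, using Lemma~\ref{free} and letting $\varepsilon\downarrow0$, we get
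\begin{equation}\label{uppertail}
\big\langle(\bar M_n^2-\theta(0)^2)_+\big\rangle\longrightarrow0\quad\text{ in probability.}
\end{equation}

For the converse fix $0<\theta'<\theta(0)$. The supremum defining $\Phi(0)$ is attained only at $\pm\kappa\theta(0)$. We can therefore fix $\mu$ so large that
$$\Phi_\mu(0)>\Phi^*:=\sup_{|z|\le\kappa\theta'}\Big\{g(z)-\frac{z^2}{2\kappa}\Big\}.$$
Applying \eqref{square} with a grid in $[-\kappa\theta',\kappa\theta']$ shows that, for every $\varepsilon>0$, with high probability $\mathsf E[\Xi_0\one_{\{|s|\le\theta'\}}]\le e^{k(\Phi^*+\varepsilon)}$. Write $\langle\,\cdot\,\rangle_\HH$ for the Ising expectation on $\HH$ without field. By \eqref{Phimu}, $\langle\one_{\{|s|\le\theta'\}}\rangle_\HH\to0$ in probability.

On $\HH$, the conditional mean of $\sigma_x$ given the core spins is $\tanh(\beta\sum_l\sigma_{x,l})$. The inequalities of Griffiths and Jensen, followed by \eqref{cw2}, give
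$$\langle\bar M_n^2\rangle\ge\frac1{nk}\Big\langle\Big(\sum_{x>K}\sigma_x\Big)^2\Big\rangle_\HH\ge\langle s^2\rangle_\HH-o(1)\ge\theta'^2-o(1)\quad\text{ in probability.}$$
As $\theta'<\theta(0)$ was arbitrary, this and \eqref{uppertail} imply $\langle|\bar M_n^2-\theta(0)^2|\rangle\to0$ in probability. The claim follows because $\theta(0)>0$.
\end{proof}

We now deduce part (I) of Theorem~\ref{main}. Let $y>0$. The functions $\Lambda_n$ are convex and $\Lambda$ is differentiable, so Lemma~\ref{free} implies
\begin{equation}\label{deriv}
\frac{\langle M_n\rangle_{\beta,y\beta^\alpha}}{n\beta^\alpha}=\Lambda_n'(y)\longrightarrow y+\theta(y)\quad\text{ in probability.}
\end{equation}
Take any sequence $\beta^{(j)}\downarrow0$. Choose $n_j$ increasing so fast that, with $\beta=\beta^{(j)}$ and $n=n_j$, we have $k\to\infty$ and the left-hand side of \eqref{deriv} is within $1/j$ of $\M(\beta,y\beta^\alpha)/\beta^\alpha$ with probability at least $\frac12$. Then \eqref{deriv} proves the claim for $y>0$.

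For $y=0$ the upper bound follows from monotonicity in the field and continuity of $\theta$. For the lower bound choose $h_j>0$ with $\M(\beta,h_j)\le\M(\beta,0)+\beta^\alpha/j$, again with $\beta=\beta^{(j)}$. Choose $n_j$ as before, now for the field $h_j$, and so large that $h_jn\beta^\alpha\to\infty$. By convexity, symmetry and Lemma~\ref{conc}, for every $\varepsilon>0$ and with high probability,
$$\langle M_n\rangle_{\beta,h_j}\ge\frac1{h_j}\log\big\langle e^{h_jM_n}\big\rangle\ge(\theta(0)-\varepsilon)\,n\beta^\alpha-\frac{\log4}{h_j}.$$
Dividing by $n\beta^\alpha$ completes the proof.

\subsection{In and below the critical window}\label{inwindow}

Here $k=1$ and $\varphi\in[0,\infty)$. The core has constant size, and $s$ is the partial sum $S_K$ of the series $S=\sum_iD_i\sigma_i$.

\begin{lemma}\label{window}
For every $y\in\mathbb R$, in probability,
$$\big\langle e^{yM_n/\sqrt n}\big\rangle\longrightarrow e^{y^2/2}\,\frac{\mathsf E\big[e^{y\varphi S+\kappa\varphi^2S^2/2}\big]}{\mathsf E\big[e^{\kappa\varphi^2S^2/2}\big]}<\infty.$$
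\end{lemma}

\begin{proof}
By symmetry we may assume $y\ge0$. By \eqref{cw1}, $Z_\HH(y)$ converges in probability to $\mathsf E[\exp(y\varphi S_K+\kappa\varphi^2S_K^2/2)]$.

As $\sum_iD_i^2<\infty$, we have $S_K\to S$ almost surely. Given $a>0$, choose $i_0$ with $\sum_{i>i_0}D_i^2\le1/(8a)$. The sub-Gaussian bound for sums of random signs gives $\mathsf E[e^{2a(S_K-S_{i_0})^2}]\le\sqrt2$ for all $K\ge i_0$. Since $S_{i_0}$ is bounded, $\sup_K\mathsf E[e^{aS_K^2}]<\infty$. We may therefore let $K\to\infty$ under the expectation. Lemma~\ref{compare} and \eqref{laplace} now give the result.
\end{proof}

The limit in Lemma~\ref{window} is the Laplace transform of $\mathcal N+\varphi S_\varphi$. Every subsequence has a further subsequence along which the convergence holds almost surely for all rational $y$, and hence by convexity for all $y$. The continuity theorem for Laplace transforms yields parts (II) and (III) of Theorem~\ref{moving}.

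\subsection{The core for exponents three and above}

From now on $\delta\ge0$, so that $\rho:=\frac12-\gamma\ge0$. Let $\lambda:=m\chi t$ and
$$N(z):=A+2z+Bz^2,\qquad P(z):=\lambda N(z)-2\rho z.$$
The polynomial $P$ is positive on $[0,\infty)$ if and only if $\lambda>\lambda_c:=\rho/(1+\sqrt{AB})$. By \eqref{betac} this means $t>t_c:=\tanh\beta_c$. For such $t$ define
$$L=L(t):=\int_0^\infty\frac{dz}{P(z)}.$$
The core will have size of order $ne^{-L}$. We call $t$ \emph{near-critical} if $t-t_c$ is positive and sufficiently small in terms of $m$ and $\delta$.

\begin{lemma}\label{length}
If $\delta=0$, then $L(t)=b_c/t$. If $\delta>0$, then $L(t)=2a_c/\sqrt{\beta-\beta_c}+O(1)$ for near-critical $t$. In both cases, for near-critical $t$,
\begin{equation}\label{stable}
|L(t')-L(t)|\le C\quad\text{ whenever }\quad|t'/t-1|\le L(t)^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
If $\delta=0$, then $P(z)=\frac t2(z+1)((m-1)z+m+1)$, and partial fractions give $L=b_c/t$. If $\delta>0$, put $\omega:=\sqrt{\lambda^2AB-(\rho-\lambda)^2}$. As $\rho>\lambda_c$,
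$$L=\frac1\omega\Big(\frac\pi2+\arctan\frac{\rho-\lambda}\omega\Big)=\frac\pi\omega+O(1).$$
We have $\omega^2=(1+\sqrt{AB})(\lambda-\lambda_c)\big(2\sqrt{AB}\lambda_c+O(\lambda-\lambda_c)\big)$, and the derivative of $\log\lambda$ with respect to $\beta$ is $2/\sinh(2\beta)$. Hence
$$\omega^2=\frac{4\rho^2\sqrt{AB}}{(1+\sqrt{AB})\sinh(2\beta_c)}\,(\beta-\beta_c)\big(1+O(\beta-\beta_c)\big).$$
Inserting $\rho=\delta/(2(2m+\delta))$ gives the formula for $L$. The bound \eqref{stable} follows from the two formulas, because $\beta-\beta_c\asymp L^{-2}$ if $\delta>0$.
\end{proof}

The test functions for both bounds come from one differential equation. For $\epsilon\in\{0,\frac12\}$ let $\zeta(x):=1-\epsilon e^{-x/4}$, and let $U=(U_1,U_2)$ solve
\begin{equation}\label{ode}
U_1'=\rho U_1-\lambda\zeta\,(U_1+BU_2),\qquad U_2'=-\rho U_2+\lambda\zeta\,(AU_1+U_2),\qquad U(0)=(1,0).
\end{equation}
We use $\epsilon=0$ for the upper bound. The choice $\epsilon=\frac12$ leaves room for a quadratic error in the lower bound.

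\begin{lemma}\label{profile}
Let $t$ be near-critical. Then $U_1$ has a first positive zero $\ell$, and $L\le\ell\le L+C$. On $[0,\ell]$ we have $U_1,U_2\ge0$ and
$$c\le U_1(x)+U_2(x)\le C(1+x).$$
If $\epsilon=0$, then $\ell=L$ and also $U_1(x)+U_2(x)\le C(1+L-x)$.
\end{lemma}

\begin{proof}
As long as $U_1>0$, the ratio $z=U_2/U_1$ solves $z'=P(z)-(1-\zeta)\lambda N(z)$. It stays nonnegative, since the right-hand side is positive at $z=0$. Put $\Theta(z):=\int_0^zP(z')^{-1}dz'$ and $I:=U_1^2P(z)$. Differentiation gives
\begin{equation}\label{two}
\frac d{dx}\Theta(z)=1-(1-\zeta)\frac{\lambda N(z)}{P(z)},\qquad\frac d{dx}\log I=(1-\zeta)\,\frac{2\rho\lambda(A-Bz^2)}{P(z)}.
\end{equation}
As $U$ never vanishes, $U_1$ reaches zero exactly when $z$ reaches infinity, that is, when $\Theta(z)$ reaches $L$.

First let $\epsilon=0$. Then $\Theta(z(x))=x$ and $I=\lambda A$. Hence $\ell=L$ and $U(L)=(0,\sqrt{A/B})$. The system \eqref{ode} has a constant coefficient matrix $\mathbf A$, and $\|e^{x\mathbf A}\|\le C(1+|x|)$ for $|x|\le L$. For $\delta=0$ this holds because $\|\mathbf A\|L\le C$. For $\delta>0$ it holds because $\mathbf A^2=-\omega^2\mathrm{Id}$, so that $e^{x\mathbf A}=\cos(\omega x)\mathrm{Id}+\omega^{-1}\sin(\omega x)\mathbf A$. Solving from either endpoint gives the two upper bounds. Evaluating this solution at $x=\Theta(z)$ also shows that
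\begin{equation}\label{NP}
1\le\frac{\lambda N(z)}{P(z)}=\frac{AU_1^2+2U_1U_2+BU_2^2}A\le C\big(1+\Theta(z)\big)^2\quad\text{ for all }z\ge0.
\end{equation}

Now let $\epsilon\in\{0,\frac12\}$. By \eqref{two} we have $\Theta(z(x))\le x$. By \eqref{NP}, both terms containing $1-\zeta$ in \eqref{two} are therefore at most $Ce^{-x/4}(1+x)^2$ in modulus. This is integrable, so $x-C\le\Theta(z(x))\le x$ and $I\asymp\lambda$. The first statement gives $L\le\ell\le L+C$. The second gives
$$(U_1+U_2)^2\asymp U_1^2N(z)=I\,\frac{N(z)}{P(z)}\asymp\frac{\lambda N(z)}{P(z)},$$
and \eqref{NP} completes the proof.
\end{proof}

We transfer these functions to the scale of vertex labels. Given a real $k\ge1$ and a near-critical $t'$, solve \eqref{ode} with $\lambda':=m\chi t'$ in place of $\lambda$. For $x\in[k,ke^\ell]$ put
$$u_a(x):=\sqrt{k/x}\;U_a\big(\log(x/k)\big)\quad(a=1,2),\qquad\bar\zeta(x):=1-\epsilon(k/x)^{1/4},$$
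$$f_+:=u_1+Bu_2,\qquad f_-:=Au_1+u_2,\qquad f:=u_1+u_2.$$
Then $f_+\asymp f_-\asymp f$ and
\begin{equation}\label{fbounds}
c\sqrt{k/x}\le f(x)\le C\sqrt{k/x}\,\big(1+\log(x/k)\big).
\end{equation}
Note that $q(i,x)=(ix)^{-1/2}e^{-\rho|\log(x/i)|}$. Integrating \eqref{ode}, with $U_1(\ell)=U_2(0)=0$, therefore gives
\begin{equation}\label{integral}
u_1(i)=\lambda'\int_i^{ke^\ell}q(i,x)\bar\zeta(x)f_+(x)\,dx,\qquad u_2(i)=\lambda'\int_k^iq(i,x)\bar\zeta(x)f_-(x)\,dx.
\end{equation}
Since $\|U'\|\le C(U_1+U_2)$, both integrands have logarithmic derivative $O(1/x)$. Their value at an integer $j$ thus equals their integral over $[j-1,j]$ up to a factor $1+O(1/k)$.

\subsection{Paths to the core}

For a core $[K]$, let $X$ be the total weight of the paths in $\G_n$ which start in $(K,n]$ and end at their first visit to $[K]$. Let $Y$ be the total weight of the paths of positive length inside $(K,n]$, counted in both directions. We identify the core, and the ghost if $h>0$, to a single vertex. A path through this vertex splits into two paths ending there. The inequalities of Griffiths and Fisher therefore give
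\begin{equation}\label{XY}
\langle M_n\rangle_{\beta,h}\le K+X+h(n+Y),\qquad\langle M_n^2\rangle\le n+Y+(K+X)^2.
\end{equation}

\begin{lemma}\label{upper}
There is a constant $C_0\ge2$ with the following property. Let $t'$ be near-critical, $k:=2ne^{-L(t')}$ and $K:=\lceil2k\rceil$. If $0<t\le(1-\eta)t'$ for some $\eta\ge C_0k^{-1/3}$, then
$$\E[X\one_{\mathcal E_K}]\le C\Big(1\wedge\frac t\eta\Big)\sqrt{nk},\qquad\E[Y\one_{\mathcal E_K}]\le C\Big(1\wedge\frac t\eta\Big)n.$$
\end{lemma}

\begin{proof}
Let $\hat\lambda:=(1+CK^{-1/3})m\chi t$, with $C$ from Lemma~\ref{paths}. Define an operator $T$ on pairs $\mathbf a=(a_+,a_-)$ of functions on $(K,n]$ by
\begin{align*}
(T\mathbf a)_+(i)&:=\hat\lambda\sum_{i<j\le n}q(i,j)a_+(j)+B\hat\lambda\sum_{K<j<i}q(i,j)a_-(j),\\
(T\mathbf a)_-(i)&:=A\hat\lambda\sum_{i<j\le n}q(i,j)a_+(j)+\hat\lambda\sum_{K<j<i}q(i,j)a_-(j).
\end{align*}
The sign $+$ indicates that $i$ was entered from an older vertex, and the sign $-$ that it was entered from a younger one. Let $\mathbf v$ be the pair with both components equal to
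$$v(i):=t(k/i)^\chi+t(n/i)^\gamma\sqrt{k/n}.$$
We split off the last edge of each path, and use Lemma~\ref{paths}, $A\ge1$ and $\sum_{j\le n}q(i,j)\le C(n/i)^\gamma$. This gives
\begin{equation}\label{green}
\E[X\one_{\mathcal E_K}]+\sqrt{k/n}\;\E[Y\one_{\mathcal E_K}]\le C\sum_{i\in(K,n]}\sum_{l\ge0}(T^l\mathbf v)_-(i).
\end{equation}

Take $\epsilon=0$, so that $ke^\ell=2n$, and let $\mathbf f:=(f_+,f_-)$. We compare the sums in $T\mathbf f$ with the integrals in \eqref{integral}. The sums do not use the ranges $[n,2n]$ and $[k,2k]$. By \eqref{fbounds} these ranges contribute at least $ct'(n/i)^\gamma\sqrt{k/n}$ to $u_1(i)$ and at least $ct'(k/i)^\chi$ to $u_2(i)$, respectively. If $C_0$ is large, then $(1+C/k)\hat\lambda\le(1-\eta/2)\lambda'$, and we obtain
$$T\mathbf f\le(1-\eta/2)\,(\mathbf f-c\mathbf v).$$
In particular $T\mathbf f+c\mathbf v\le\mathbf f$, and iteration gives $\sum_lT^l\mathbf v\le C\mathbf f$. Also $T\mathbf f\le(1-\eta/2)\mathbf f$, while $\gamma\le\frac12$ and \eqref{fbounds} imply $\mathbf v\le Ct\,\mathbf f$. This gives $\sum_lT^l\mathbf v\le C(t/\eta)\mathbf f$.

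Finally, by the last statement of Lemma~\ref{profile},
$$\sum_{i\in(K,n]}f(i)\le C\sum_{i\le n}\sqrt{k/i}\,\big(1+\log(2n/i)\big)\le C\sqrt{nk}.$$
Inserting these bounds into \eqref{green} proves the lemma.
\end{proof}

We can now prove all upper bounds. Suppose that $t$ is near-critical and, for some fixed $\varrho>0$ and all large $n$,
\begin{equation}\label{super}
L(t)\le(1-\varrho)\log n.
\end{equation}
This holds for fixed $t$, and also in the setting of Theorem~\ref{BA}(I). Take $t':=t(1+L(t)^{-4})$ and $\eta:=L(t)^{-4}/2$. By \eqref{stable} we have $k\asymp ne^{-L(t)}\ge n^\varrho$, so Lemma~\ref{upper} applies for large $n$. With \eqref{XY} and Markov's inequality we find that
\begin{equation}\label{upperfinal}
\M(\beta,h)\le C\big(e^{-L(t)/2}+h\big)\ \text{ for fixed }t,\qquad\text{and that }\ \frac{\langle M_n^2\rangle^{1/2}}{ne^{-L(t)/2}}\ \text{ is bounded in probability.}
\end{equation}

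Next consider Theorem~\ref{BA}(II). Choose $t'$ so that $k=\log n$. Then $t'\sim b_c/\log n$, so Lemma~\ref{upper} applies with a constant $\eta>0$. As $t=O(1/\log n)$, we get $K+X=o(\sqrt n)$ and $Y=o(n)$ in probability. By \eqref{XY} and $\langle M_n^2\rangle\ge n$, it follows that $\langle M_n^2\rangle/n\to1$ in probability.

In the random-cluster representation, $\langle M_n^2\rangle-n$ is the conditional expectation given $\G_n$ of $\sum_{\mathcal C}\#\mathcal C(\#\mathcal C-1)$, where the sum runs over the components. The squared sizes of the components with at least two vertices therefore sum to $o(n)$ in probability. These components contribute $o(\sqrt n)$ to $M_n$, and the other $n-o(n)$ vertices carry independent uniform signs. The central limit theorem completes the proof of Theorem~\ref{BA}(II).

\subsection{Exploration towards the core}

For the lower bounds let $t$ be near-critical and satisfy \eqref{super}. We now take $\epsilon=\frac12$ and
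$$\eta:=L(t)^{-4}\ge(\log n)^{-4},\qquad t':=(1-\eta)t,\qquad k:=ne^{-\ell},\qquad K:=\lceil k\rceil,$$
where $\ell$ belongs to $t'$. By \eqref{stable} and Lemma~\ref{profile}, again $k\asymp ne^{-L(t)}\ge n^\varrho$. Call $i\in(K,n]$ \emph{regular} if $(\log n)^{-5}\le w_i\le(\log n)^5$. For a small constant $\varepsilon_0>0$ put
$$F_+(i):=\varepsilon_0\big(w_iu_1(i)+Bu_2(i)\big),\qquad F_-(i):=\varepsilon_0\big(w_iu_1(i)+u_2(i)\big),$$
and $G_\pm(i):=(1-e^{-F_\pm(i)})\one_{\{i\text{ regular}\}}$. For a set $\mathcal U$ of vertices write $\|\mathcal U\|:=\sum_{j\in\mathcal U}1/j$.

\begin{lemma}\label{sums}
One can choose $\varepsilon_0$, depending only on $m,\delta$, such that the following holds with high probability. For all $i\in(K,n]$ and all $\mathcal U$ with $\|\mathcal U\|\le2k^{-\gamma/2}$,
\begin{align*}
\lambda'\sum_{i<j\le n,\ j\notin\mathcal U}q(i,j)\,G_+(j)&\ge\big(1-C(\log n)^{-5}\big)\varepsilon_0u_1(i)-k^{-\gamma/3}f(i),\\
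\lambda'\sum_{K<j<i,\ j\notin\mathcal U}q(i,j)\,w_jG_-(j)&\ge\big(1-C(\log n)^{-5}\big)\varepsilon_0u_2(i)-k^{-\gamma/3}f(i).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{moments}, $\E F_+(j)$ and $\E[w_jF_-(j)]$ equal $\varepsilon_0f_+(j)$ and $\varepsilon_0f_-(j)$, up to factors $1+O(1/k)$. As $m+\delta\ge2$, the moments of $w_j$ of orders $-1$ to $3$ are bounded. Restricting to regular $j$ therefore causes a relative error $O((\log n)^{-5})$. By \eqref{fbounds}, replacing $F_\pm$ by $1-e^{-F_\pm}\ge F_\pm-F_\pm^2/2$ costs at most $C\varepsilon_0^2f(j)^2\le C\varepsilon_0^2(k/j)^{1/4}f(j)$. For small $\varepsilon_0$ this loss is absorbed by $\bar\zeta$, so that
\begin{align*}
\E G_+(j)&\ge\big(1-C(\log n)^{-5}\big)\varepsilon_0\bar\zeta(j)f_+(j),\\
\E[w_jG_-(j)]&\ge\big(1-C(\log n)^{-5}\big)\varepsilon_0\bar\zeta(j)f_-(j).
\end{align*}

First let $\mathcal U=\emptyset$, and compare with \eqref{integral}. The expectations of the two left-hand sides are at least the first terms on the right, except that the second sum misses the intervals $[k,K]$ and $[i-1,i]$. Since $q(i,x)\le(ix)^{-1/2}$, these intervals contribute at most $Ck^{-1}\sqrt{k/i}$.

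The summands are independent, and the $j$th one lies between zero and $C(\log n)^{11}j^{-1}\sqrt{k/i}$. By Hoeffding's inequality, each sum is within $k^{-1/4}\sqrt{k/i}$ of its mean, except with probability $2\exp(-c\sqrt k/(\log n)^{22})$. This allows a union bound over $i$.

The same bound on the summands shows that omitting $\mathcal U$ costs at most $C(\log n)^{11}k^{-\gamma/2}\sqrt{k/i}$. By \eqref{fbounds} and $k\ge cn^\varrho$, the three additive errors together are at most $k^{-\gamma/3}f(i)$ for large $n$.
\end{proof}

\begin{lemma}\label{lower}
Declare the edges of $\G_n$ open independently with probability $t$, and let $\mathcal C$ be the open component of vertex $1$. Then, for every $R\ge1$,
$$\limsup_{n\to\infty}\PP\Big(\#\mathcal C\le\frac cR\,ne^{-L(t)/2}\Big)\le2e^{-cR}.$$
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of vertices $n/2<i\le n$ with $w_i\in[1,2]$. For large $n$ these are regular. With high probability the conclusion of Lemma~\ref{sums} holds, $\mathcal E_K$ occurs, $\xi_1\ge1/\log n$ and $\#\mathcal V\ge cn$. We condition on such a $\psi$.
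\smallskip

\emph{The exploration.} Fix $\mathcal S\subset\mathcal V$. Initially the vertices of $\mathcal S$ are discovered and active, and each has $m$ \emph{spare} edges, namely the edges it attached on arrival. In each step we pick an active vertex $i$ and process it as follows.
\begin{itemize}
\item[(a)] Reveal the targets and states of the spare edges of $i$, one by one. If such an edge is open and its target is regular and undiscovered, then the target becomes discovered and active, with $m$ spare edges.
\item[(b)] For each regular undiscovered $j>i$, ask for its $m$ edges in turn whether they are open with target $i$, and stop at the first positive answer. If there is one, then $j$ becomes discovered and active, and its other $m-1$ edges are spare.
\end{itemize}
After this $i$ is no longer active. We stop when no vertex is active, or when the set $\mathcal U$ of discovered vertices satisfies $\|\mathcal U\|\ge k^{-\gamma/2}$ at the start of a step.

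Each question concerns a single edge, so the edges remain independent given the history. Consider an edge of $j$ which is spare and unrevealed, or for which $j$ is undiscovered. All that is known about it is that it is not an open edge to certain previously processed vertices. For any other $i<j$, it is therefore open with target $i$ with conditional probability at least $tp(i,j)$.
\smallskip

\emph{Survival.} Give an active vertex $i$ with $d\in\{m-1,m\}$ spare edges the value
$$F(i):=\varepsilon_0\big(w_iu_1(i)+\tfrac dmu_2(i)\big),$$
which is $F_+(i)$ or $F_-(i)$, respectively. Let $\Sigma$ be the total value of the active vertices. We claim that $e^{-\Sigma}$ is a supermartingale.

Each edge revealed in (a) multiplies $e^{-\Sigma}$ by a factor with conditional mean at most
$$\exp\Big(-\sum_{K<j<i,\ j\notin\mathcal U}tp(j,i)\,G_-(j)\Big).$$
Part (b) multiplies it by a factor with conditional mean at most
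$$\exp\Big(-\sum_{i<j\le n,\ j\notin\mathcal U}\big(1-(1-tp(i,j))^m\big)\,G_+(j)\Big).$$
In both expressions $\|\mathcal U\|\le k^{-\gamma/2}+m/k\le2k^{-\gamma/2}$. By \eqref{pij}, the coefficients of $G_-(j)$ and $G_+(j)$ equal $\frac\lambda mw_jq(i,j)$ and $\lambda w_iq(i,j)$, up to factors $1+O(k^{-1/3})$. Lemma~\ref{sums} bounds both exponents uniformly in $\mathcal U$. Its additive errors are negligible, because $i$ is regular and hence $F(i)\ge\varepsilon_0(\log n)^{-5}f(i)$. As $\lambda=\lambda'/(1-\eta)$, the product of all these factors has conditional mean at most
$$\exp\Big(-\frac{1-C(\log n)^{-5}}{1-\eta}\,F(i)\Big)\le e^{-F(i)}$$
for large $n$. Removing $i$ from the active set multiplies $e^{-\Sigma}$ by $e^{F(i)}$, and the claim follows. By optional stopping, the exploration ends without active vertices with probability at most
$$\exp\Big(-\sum_{i\in\mathcal S}F_-(i)\Big)\le\exp\big(-c\,\#\mathcal S\sqrt{k/n}\big).$$

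\emph{Connection to vertex $1$.} Once the exploration has stopped, reveal all remaining spare edges. As $m\ge2$, at least one spare edge of every $j\in\mathcal U$ is revealed at some time. At that time it is open with target $1$ with conditional probability at least
$$\frac{t\xi_1}{r_{j-1}}\ge\pi_j:=\frac{c\,k^\gamma}{j(\log n)^2},$$
where we used $t\ge c/\log n$. The indicator that no such edge has been found, multiplied by the exponential of the sum of the $\pi_j$ over the spare edges revealed so far, is a supermartingale. Hence the probability that $\|\mathcal U\|\ge k^{-\gamma/2}$ and no such edge is found is at most $\exp(-ck^{\gamma/2}/(\log n)^2)$. We conclude that, uniformly in $\mathcal S$ and in the admissible $\psi$,
\begin{equation}\label{miss}
\PP(\mathcal S\cap\mathcal C=\emptyset\mid\psi)\le\exp\big(-c\,\#\mathcal S\sqrt{k/n}\big)+o(1).
\end{equation}

Finally, choose $\mathcal S$ uniformly among the subsets of $\mathcal V$ of size $\lceil R\sqrt{n/k}\,\rceil$, independently of the edges. If $\#\mathcal C\le\#\mathcal V/(2\#\mathcal S)$, then $\mathcal S$ misses $\mathcal C$ with probability at least $\frac12$. As $\#\mathcal V/(2\#\mathcal S)\ge c\sqrt{nk}/R$, the lemma follows from \eqref{miss}.
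\end{proof}

It remains to return to the spins. The random-cluster representation gives
$$\langle M_n\rangle_{\beta,h}\ge\E\Big[\#\mathcal C\,\big(1-(1-\tanh h)^{\#\mathcal C}\big)\,\Big|\,\G_n\Big],\qquad\langle|M_n|\rangle\ge\langle\sigma_1M_n\rangle\ge\E[\#\mathcal C\mid\G_n].$$

For fixed near-critical $t$ and $h>0$, take expectations in the first inequality and apply Lemma~\ref{lower} with a large constant $R$. This yields $\M(\beta,h)\ge ce^{-L(t)/2}$. Griffiths' inequality gives $\M(\beta,h)\ge\tanh h$. Together with \eqref{upperfinal} we obtain
$$\M(\beta,h)\asymp h+e^{-L(t)/2}$$
for $h\in(0,1]$, and by taking limits for $h=0$. By Lemma~\ref{length} and $1/t=1/\beta+O(\beta)$, this proves parts (II) and (III) of Theorem~\ref{main}.

In the setting of Theorem~\ref{BA}(I), the second inequality and Markov's inequality show that $\PP(\langle|M_n|\rangle<x/2)\le2\PP(\#\mathcal C\le x)$ for all $x>0$. By Lemma~\ref{lower} and \eqref{upperfinal}, the ratio $\langle|M_n|\rangle/(ne^{-L(t)/2})$ is therefore tight in $(0,\infty)$. Since $L(t)=b_c/\beta_n+o(1)$, the proof of Theorem~\ref{BA} is complete.

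\end{document}
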